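\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\medbreak}

\begin{document}

\title{\bf Summing Carleson embeddings of $H^p$ into $L^q(\mu)$:\\ the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it We compute, up to constants, the $r$-summing norm of the Carleson embedding of the Hardy space $H^p$ of the disk into $L^q(\mu)$, for all $1\le p\le\infty$ and $1\le q,r<\infty$. Lef\`evre and Rodr\'\i guez-Piazza had done so when $p=q\in(1,\infty)$, and when $1<p\le2$ and $q\le2$. In particular we describe the absolutely summing composition operators on $H^1$, which settles the last case of their problem. The answer is a tent space norm, except for $r<q=p'$ with $2<p<\infty$, where an entropy term appears. For finite $p$, the same result holds in the unit ball of $\mathbb C^d$.}

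\section{Introduction}

Let $\D$ be the unit disk, $\T$ the unit circle and $\lambda$ the normalized arc length. For a finite positive Borel measure $\mu$ on $\D$, we study the Carleson embedding
$$J_\mu\colon f\in H^p\longmapsto f\in L^q(\mu).$$
Pullback measures turn weighted composition operators from $H^p$ to $H^q$ into operators of this kind.

An operator $T\colon X\to Y$ is {\it $r$-summing}, $1\le r<\infty$, if for some $C$
$$\Big(\sum_j\|Tx_j\|^r\Big)^{1/r}\le C\sup_{\|x^*\|\le1}\Big(\sum_j|x^*(x_j)|^r\Big)^{1/r}$$
for all finite families $(x_j)$ in $X$. The best $C$ is $\pi_r(T)$. We put $\pi_r(T)=\infty$ if there is no such $C$, or if $T$ does not map $X$ into $Y$. The ideal norm $\pi_r$ is non-increasing in $r$, and it is unchanged if finite families and sums are replaced by $X$-valued functions and integrals. We shall need the following theorem of Maurey \cite[Cor.~11.16]{DJT}, where $p'$ is the conjugate exponent:
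\begin{equation}\label{maurey}
\pi_r(T)\approx\pi_1(T)\quad\text{if }
\begin{cases}X\text{ has cotype $2$ and } r\le2,\text{ or}\\
X\text{ has cotype $p\in(2,\infty)$ and } r<p'.\end{cases}
\end{equation}

Shapiro and Taylor \cite{ST} described the $p$-summing composition operators on $H^p$ for $p\ge2$. Lef\`evre and Rodr\'\i guez-Piazza \cite{LR} asked when $J_\mu\colon H^p\to L^p(\mu)$ is $r$-summing, for any $p,r\ge1$, and answered the question for $1<p<\infty$. Their Section~7 also covers $J_\mu\colon H^p\to L^q(\mu)$ for $1<p\le2$ and $q\le2$. To our knowledge, these are still the only characterizations on Hardy spaces. For Bergman spaces, which are isomorphic to $\ell^p$, more is known. The case $p=q>1$ is in \cite{HJLL}, and Fan, He, Wang and Zeng \cite{FHWZ} recently treated all finite $p,q,r$, after completing Garling's table \cite{Ga} of the $r$-summing diagonal operators from $\ell^p$ to $\ell^q$.

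\medskip
{\bf Problem.} {\sl Compute $\pi_r\big(J_\mu\colon H^p\to L^q(\mu)\big)$ for all $p$, $q$, $r$, including $p=1$.}
\medskip

We solve this problem. Garling's table cannot be applied here, because $H^p$ is not an $\ell^p$-sum of its dyadic blocks, and gluing the blocks loses information in several ranges \cite{LR}. We treat all the scales at once: $J_\mu$ is compared with a diagonal operator defined on a discrete tent space, whose summing norms we then compute.

Several ideas come from earlier work. Discrete tent spaces were applied to embeddings of $H^p$ by Luecking \cite{Lu}. The extraction of the diagonal by random signs, and the weights used in case (f) below, are adapted from \cite{LR}. The exponent $u$ of case (c), and the use of Rosenthal's inequality to reach it, are those found for $\ell^p$ in \cite{FHWZ}; compare the limit orders in \cite[\S22.4]{Pi}. The logarithm of case (h) goes back to Schwartz's theorem on diagonal operators (see \cite{Ga}). Its form, and the random series we use for it, are modelled on the theory of stable processes with paths in $L^q$; see \cite{CRW} and \cite[Ch.~11]{SaT}.

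Section 2 contains the statements. Section 3 gathers tools on sequences indexed by a tree, and Section 4 reduces the problem to diagonal operators. Sections 5, 6 and 7 deal with $p\le2$, $2<p<\infty$ and $p=\infty$. Applications and examples are in Section 8. The constants in $\lesssim$ and $\approx$ never depend on $\mu$.

\section{The main results}

Let $\cD$ be the set of half-open dyadic arcs of $\T$. We write $|I|=\lambda(I)$, and $\langle g\rangle_I$ for the mean of $g$ on $I$. The Luecking boxes
$$R_I=\{t\xi:\ \xi\in I,\ 1-|I|\le t<1-|I|/2\},\qquad I\in\cD,$$
form a partition of $\D$. For a sequence $a=(a_I)_{I\in\cD}$ and finite $u,v$, put $a^*=\sup_I|a_I|\ind_I$ and
$$\|a\|_{u,v}=\Big\|\Big(\sum_I|a_I|^v\ind_I\Big)^{1/v}\Big\|_{L^u(\lambda)},\qquad
\|a\|_{\infty,v}=\sup_{J\in\cD}\Big(\frac1{|J|}\sum_{I\subset J}|a_I|^v|I|\Big)^{1/v}.$$
For $u\le\infty$, put $\|a\|_{u,\infty}=\|a^*\|_{L^u(\lambda)}$. The measure enters only through
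$$\beta_I=\mu(R_I)^{1/q},\qquad\text{and we set}\qquad N_{u,v}(\beta)=\big\|\big(|I|^{-\frac1p-\frac1u}\beta_I\big)_I\big\|_{u,v}.$$

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and $1\le q,r<\infty$. In the following cases,
$$\pi_r\big(J_\mu\colon H^p\to L^q(\mu)\big)\approx N_{u,v}(\beta).$$
\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c}
 & range & $1/u$ & $v$\\ \hline
{\rm(a)} & $p\le2$, \ $q\le2$ & $\frac1q+\frac12-\frac1p$ & $q$\\
{\rm(b)} & $p\le2<q$, \ $r\le p'$ & $1/p'$ & $\min(q,\max(r,2))$\\
{\rm(c)} & $p\le2<q$, \ $r>\max(p',q)$ & $\frac{1-\theta}r+\frac\theta{p'}$ & $q$\\
{\rm(d)} & $p<\infty$, \ $p'<r\le q$ & $1/r$ & $r$\\
{\rm(e)} & $p>2$, and $r\ge q$ or $q<p'$ & $1/q$ & $q$\\
{\rm(f)} & $2<p<\infty$, \ $r\le p'<q$ & $1/p'$ & $\min(q,2)$\\
{\rm(g)} & $p=\infty$, \ $r<q$ & $1/r$ & $\infty$
\end{tabular}
\end{center}
In {\rm(c)}, $\theta\in(0,1)$ is defined by $\frac1q=\frac{1-\theta}r+\frac\theta2$. The only remaining case is

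\smallskip
{\rm(h)} \ $2<p<\infty$ and $r<q=p'$.

\smallskip\noindent
In that case, let $m_I=|I|^{1-q}\beta_I^q$, $A=\sum_Im_I$ and $B=\sum_Im_I\ind_I/|I|$. Then
$$\pi_r(J_\mu)\approx L(\beta):=\bigg[\sum_Im_I\Big(1+\Big\langle\log^+\frac A{|I|\,B}\Big\rangle_I\Big)\bigg]^{1/q},$$
where $L(\beta)=\infty$ if $A=\infty$. All the constants depend only on $p$, $q$, $r$.
\end{theorem}

The results of \cite{LR} correspond to (a) with $p>1$, and to the line $q=p<\infty$ in (b)--(f). For $p=1$, cases (a) and (b) cover every $q$ and $r$.

Now let $\B$ be the unit ball of $\mathbb C^d$, $\Sp$ its boundary and $\lambda$ the normalized surface measure. By \cite{HK}, there are $\delta\in(0,1)$ and finite Borel partitions $\cD_0=\{\Sp\},\cD_1,\cD_2,\dots$ of $\Sp$, each refining the preceding one, with the following property: every $I\in\cD_n$ lies between two concentric balls of radii $\approx\delta^n$ for the quasi-distance $|1-\langle\zeta,\xi\rangle|$. After discarding some generations, no cell equals its parent. Fix such a system, let $\cD=\bigcup_n\cD_n$, and for $I\in\cD_n$ put
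$$\ell_I=\delta^n,\qquad R_I=\{t\xi:\ \xi\in I,\ 1-\ell_I\le t<1-\delta\ell_I\}.$$

\begin{theorem}\label{ball}
With these cells and boxes, Theorem~\ref{main} holds for $H^p(\B)$ whenever $1\le p<\infty$. The constants also depend on $d$ and on the system of cells.
\end{theorem}

Sections 3 to 6 are written for the ball; the disk is the case $d=1$, $\delta=1/2$. Case (g) does not extend to $d\ge2$ (see Section~8).

\section{Toolbox: sequences on a tree}

We only use here that the partitions are nested and that $|I|\approx\kappa^n$ for $I\in\cD_n$, where $\kappa=\delta^d<1$. Let $t^u_v$ be the space normed by $\|\cdot\|_{u,v}$ and $(e_I)$ its unit vectors. The norm $\|a\|_{u,v}$ is non-increasing in $v$, and $\|a\|_{v,v}^v=\sum|a_I|^v|I|$. Products of sequences are taken termwise. The $\eps_I$ are independent random signs.

Let $\E_n$ be the conditional expectation with respect to $\cD_n$. We use Doob's maximal inequality, and Stein's inequality, which says that $(G_n)\mapsto(\E_nG_n)$ is bounded on $L^u(\ell^v)$ for $1<u,v<\infty$.

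The next three lemmas are variants of known facts on tent spaces (see \cite{CV,FJ,Lu}). We prove the forms that we need.

\begin{lemma}\label{product}
Let $1\le v<\infty$, $v\le u\le\infty$ and $\frac1s=\frac1v-\frac1u$. Then $\|ac\|_{v,v}\le\|a\|_{u,v}\|c\|_{s,\infty}$, and
$$\|a\|_{u,v}\approx\sup\{\|ac\|_{v,v}:\ \|c\|_{s,\infty}\le1\}.$$
\end{lemma}

\pf Taking $v$-th powers, we may assume $v=1$, so that $s=u'$. If $u<\infty$, the inequality is H\"older's. For the converse, take $c_I=\langle g\rangle_I$ with $g\ge0$ in the unit ball of $L^s$, and use Doob's inequality. If $u=\infty$, grouping the cells under the maximal ones gives
$$\sum_{|c_I|>t}|a_I||I|\le\|a\|_{\infty,1}\,\lambda(c^*>t),$$
and we integrate in $t$. For the converse, take $c_I=1/|J|$ for $I\subset J$, and $c_I=0$ otherwise. \cqfd

\begin{lemma}\label{dual}
{\rm(i)} For $1\le p<\infty$, \ $\|y\|_{p',2}\approx\sup\big\{\sum|a_Iy_I||I|:\ \|a\|_{p,2}\le1\big\}$.

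{\rm(ii)} For $1\le s<t<\infty$, \ $\big(\sum|y_I|^t|I|^{t/s}\big)^{1/t}\lesssim\|y\|_{s,\infty}$.
\end{lemma}

\pf (i) For $p>1$, use the duality of $L^p(\ell^2)$ and Stein's inequality. For $p=1$, testing with $a_I=y_I$ for $I\subset J$ (and $0$ otherwise) gives $\lesssim$. The converse is Garsia's argument. Let $\sigma_I=(\sum_{K\supset I}|a_K|^2)^{1/2}$. Then $\|\sigma\|_{1,\infty}=\|a\|_{1,2}$ and $\sum|a_I|^2\sigma_I^{-1}\ind_I\le2\sigma^*$. By Lemma~\ref{product},
$$\Big(\sum|a_Iy_I||I|\Big)^2\le\sum\frac{|a_I|^2}{\sigma_I}|I|\cdot\sum|y_I|^2\sigma_I|I|\le2\|a\|_{1,2}^2\|y\|_{\infty,2}^2 .$$

(ii) Since $t>s$, we have $\sum_{I\subset J}|I|^{t/s}\lesssim|J|^{t/s}$. Hence, for $x>0$,
$$\sum_{|y_I|>x}|I|^{t/s}\lesssim\lambda(y^*>x)^{t/s}\le\lambda(y^*>x)\big(\|y^*\|_s/x\big)^{t-s}.$$
Integrate against $x^{t-1}dx$. \cqfd

\begin{lemma}\label{mult}
Let $2\le v\le u\le\infty$, $v<\infty$ and $\frac1s=\frac1v-\frac1u$. If $c$ is finitely supported, then
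$$\sup\{\|cy\|_{v,v}:\ \|y\|_{u,2}\le1\}\approx\|c\|_{s,\infty}.$$
\end{lemma}

\pf The upper bound follows from Lemma~\ref{product}. If $s=\infty$, the lower bound is obtained with $y=e_I$. So let $2\le s<\infty$.

For $k\in\mathbb Z$, the set $\Omega_k=\{c^*>2^k\}$ is the disjoint union of the maximal cells with $|c_I|>2^k$. Let $\mathcal S_k$ consist of those of them for which $\lambda(I\cap\Omega_{k+1})\le|I|/2$. The others have total measure at most $2\lambda(\Omega_{k+1})$. For $I\in\mathcal S_k$ we have $|c_I|\le2^{k+1}$, so the families $\mathcal S_k$ are disjoint. Put $y_I=2^{ks/u}$ for $I\in\mathcal S_k$, and $y_I=0$ on all other cells.

If $u<\infty$, summing a geometric series gives $\sum y_I^2\ind_I\lesssim(c^*)^{2s/u}$. If $u=\infty$, the sets $I\setminus\Omega_{k+1}$ ($k\in\mathbb Z$, $I\in\mathcal S_k$) are pairwise disjoint and have measure at least $|I|/2$, so $\|y\|_{\infty,2}\le\sqrt2$. In both cases $\|y\|_{u,2}\lesssim\|c^*\|_s^{s/u}$. On the other hand, since $v(1+s/u)=s$,
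$$\|cy\|_{v,v}^v\ge\sum_k2^{ks}\big(\lambda(\Omega_k)-2\lambda(\Omega_{k+1})\big)=(1-2^{1-s})\sum_k2^{ks}\lambda(\Omega_k)\gtrsim\|c^*\|_s^s .$$
We conclude because $s/v-s/u=1$. \cqfd

\begin{corol}\label{cot}
With the same exponents, let $U$ be a contraction from $t^u_2$ into a space $L^v(\Omega)$, with $Ue_I=0$ for all but finitely many $I$. Then $\|Ue_I\|_v=c_I|I|^{1/v}$, where $\|c\|_{s,\infty}\lesssim1$.
\end{corol}

\pf Since $v\ge2$,
$$\|cy\|_{v,v}^v\le\int_\Omega\Big(\sum|y_IUe_I|^2\Big)^{v/2}\le\E\|U(\eps y)\|_v^v\le\|y\|_{u,2}^v .$$
Apply Lemma~\ref{mult}. \cqfd

In case (h) we need a second expression for $L(\beta)$. Call a sequence $c\ge0$ {\it admissible} if $\|c\|_{1,\infty}\le1$; this implies $c_I|I|\le1$. Terms with $m_I=0$ are always omitted.

\begin{lemma}\label{entropy}
$\displaystyle L(\beta)^q\approx\inf\Big\{\sum_Im_I\Big(1+\log\frac1{c_I|I|}\Big):\ c\text{ admissible}\Big\}$.
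\end{lemma}

\pf We may assume $0<A<\infty$. Then $w=B/A$ is a probability density. Put
$$c_I=\tfrac14\exp\langle\log w\rangle_I\le\tfrac14\langle\sqrt w\rangle_I^2 .$$
This sequence is admissible by Doob's inequality in $L^2$, and $\log\frac1{c_I|I|}\le\log4+\langle\log^+\frac1{|I|w}\rangle_I$. So the infimum is $\lesssim L(\beta)^q$.

Conversely, let $c$ be admissible. On $I$ we have $\log^+\frac A{|I|B}\le\log\frac1{c_I|I|}+\frac{Ac^*}B$. Moreover $\sum_Im_I\langle Ac^*/B\rangle_I\le A\int c^*d\lambda\le A$. \cqfd

\section{Reduction to the diagonal case}

In Sections 4 to 6, $p$ is finite. We write $N(\beta)$ for the quantity that Theorem~\ref{main} attaches to $(p,q,r)$, that is, $N_{u,v}(\beta)$ or $L(\beta)$. For any sequence $\beta\ge0$, consider
$$D_\beta\colon a\in t^p_2\longmapsto\beta a\in\ell^q(\cD).$$
Let $\cD_k(J)$ be the set of descendants of $J$ lying $k$ generations below it, and put
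$$\beta^{(k)}_J=\Big(\sum_{I\in\cD_k(J)}\beta_I^q\Big)^{1/q}.$$
For finite $p$, Theorems~\ref{main} and~\ref{ball} follow at once from the next three statements.

\begin{proposition}\label{transfer}
If $\beta_I=\mu(R_I)^{1/q}$, then \ $\pi_r(D_\beta)\lesssim\pi_r(J_\mu)\lesssim\sum_{k\ge0}\pi_r(D_{\beta^{(k)}})$.
\end{proposition}

\begin{proposition}\label{decay}
There is $\eta>0$ such that $N(\beta^{(k)})\lesssim\kappa^{\eta k}N(\beta)$ for all $\beta$ and $k$.
\end{proposition}

\begin{theorem}\label{diag}
For every sequence $\beta\ge0$, \ $\pi_r(D_\beta)\approx N(\beta)$.
\end{theorem}

\subsection{Proof of Proposition \ref{transfer}}

Let $\cR f=\sum z_j\,\partial f/\partial z_j$ be the radial derivative, $V$ the volume, and $\Gamma(\xi)=\{z:|1-\langle z,\xi\rangle|<\gamma(1-|z|)\}$, where the aperture $\gamma$ is fixed and large. We use two classical facts (see \cite{AB}, \cite[Ch.~5 and 6]{Ru} and \cite[Ch.~5]{Z}).

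\begin{itemize}
\item For $1\le p<\infty$, the functions of $\xi$
$$\sup_{\Gamma(\xi)}|f|\qquad\text{and}\qquad\Big(\int_{\Gamma(\xi)}|\cR f|^2(1-|z|)^{1-d}\,dV\Big)^{1/2}$$
have $L^p(\lambda)$-norm $\lesssim\|f\|_{H^p}$.
\item The Cauchy integral $\mathcal Ch(z)=\int h(\zeta)(1-\langle z,\zeta\rangle)^{-d}d\lambda(\zeta)$ maps $L^s$ boundedly into $H^s$ for $1<s<\infty$. If $\|h\|_\infty\le1$, then $|\mathcal Ch(z)|\lesssim\log\frac2{1-|z|}$, and the measure $|\cR\mathcal Ch|^2(1-|z|)\,dV$ gives mass $\lesssim t^d$ to each set $\{z:|1-\langle z,\xi\rangle|<t\}$, $\xi\in\Sp$.
\end{itemize}

Choose $z_I\in R_I$ and an automorphism $\tau_I$ of $\B$ with $\tau_I(0)=z_I$. For $z,w\in R_I$ we have $|1-\langle z,w\rangle|\approx1-|z|\approx\ell_I$. Hence $R_I\subset\tau_I(\rho_0\B)$ for some $\rho_0<1$ independent of $I$. Fix $\rho_0<\rho<\rho_1<1$. The sets $B_I=\tau_I(\rho_1\B)$ have bounded overlap. If $\gamma$ is large enough, $B_I\subset\Gamma(\xi)$ for all $\xi\in I$. Put $f^\sharp=d\cdot f+\cR f$ and
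$$W_\zeta f=\big(\ell_I\,f^\sharp(\tau_I(\rho\zeta))\big)_I,\qquad\zeta\in\overline\B .$$
The sub-mean value inequality gives
$$\ell_I^2\,|\cR f(\tau_I(\rho\zeta))|^2\lesssim\int_{B_I}|\cR f|^2(1-|z|)^{1-d}\,dV .$$
So the two facts above yield, uniformly in $\zeta$,
\begin{equation}\label{W}
\|W_\zeta f\|_{p,2}\lesssim\|f\|_{H^p},\qquad\|W_\zeta\mathcal Ch\|_{p',2}\lesssim\|h\|_{p'}\qquad(1\le p<\infty).
\end{equation}
Here the term $d\cdot f$ is controlled by the maximal function, or by the logarithmic bound when $p'=\infty$, because of the factor $\ell_I$.

\medskip
{\it The lower bound.} Let $\phi_I(z)=|I|\ell_I(1-\langle z,z_I\rangle)^{-d-1}$, so that $|\phi_I|\approx1$ on $R_I$. Fix a finite set $\cF\subset\cD$, and let $Sa=\sum_{I\in\cF}a_I\phi_I$. We have $\int h\,\overline{\phi_I}\,d\lambda=\frac1d|I|\,(W_0\mathcal Ch)_I$. By Lemma~\ref{dual}(i) and \eqref{W}, $S\colon t^p_2\to H^p$ is therefore bounded, uniformly in $\cF$. Now
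$$\E\Big[\Big(\sum_{I\in\cF}\eps_I\ind_{R_I}\Big)J_\mu S(\eps a)\Big]=\sum_{I\in\cF}a_I\phi_I\ind_{R_I}.$$
As an operator in $a$, the left side has $r$-summing norm $\lesssim\pi_r(J_\mu)$. The right side has $L^q(\mu)$-norm $\approx\|\beta\ind_\cF\,a\|_{\ell^q}$. Thus $\pi_r(D_{\beta\ind_\cF})\lesssim\pi_r(J_\mu)$, and we let $\cF$ increase to $\cD$.

\medskip
{\it The upper bound.} We have $f(z)=\int_0^1t^{d-1}f^\sharp(tz)\,dt$. If $z\in R_I$, the point $tz$ stays in the boxes $R_J$ with $J\supset I$, and spends a time $\lesssim\ell_J$ in each. The Cauchy formula for $f^\sharp\circ\tau_J$ on $\rho\B$ then gives
$$|f(z)|\lesssim\sum_{J\supset I}\ell_J\sup_{R_J}|f^\sharp|\lesssim\sum_{J\supset I}\int_\Sp|(W_\zeta f)_J|\,d\lambda(\zeta).$$
Sort the ancestors $J$ by their distance $k$ to $I$. Minkowski's inequality gives
$$\|f\|_{L^q(\mu)}\lesssim\sum_{k\ge0}\int_\Sp\|D_{\beta^{(k)}}W_\zeta f\|_{\ell^q}\,d\lambda(\zeta).$$
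Apply this to a finite family $(f_j)$, use Minkowski's inequality in $\ell^r$, and then \eqref{W}. \cqfd

\subsection{Proof of Proposition \ref{decay}}

In cases (a)--(f), let $\alpha=\frac1p+\frac1u$. We claim that $\alpha>\max(\frac1q,\frac1u,\frac1v)$. Clearly $\alpha>\frac1u$. In (a), $\alpha=\frac1q+\frac12$ and $v=q$. In (b) and (f), $\alpha=1$ and $q,v>1$. In (c), $\alpha=\frac1q+\frac{1-\theta}p+\frac\theta2$ and $v=q$. In (d) and (e), $u=v\le q$.

So we can choose $s$ with $1/\alpha<s<\min(q,u,v)$. Let $x_I=|I|^{-\alpha}\beta_I$ and $G_n=\sum_{I\in\cD_n}x_I\ind_I$. For $J\in\cD_n$,
$$|J|^{-\alpha}\beta^{(k)}_J\le\Big(\sum_{I\in\cD_k(J)}x_I^s\big(|I|/|J|\big)^{\alpha s}\Big)^{1/s}\lesssim\kappa^{k(\alpha-1/s)}\langle G_{n+k}^s\rangle_J^{1/s}.$$
If $u<\infty$, apply Stein's inequality in $L^{u/s}(\ell^{v/s})$. If $u=\infty$, use $|J|\langle G_{n+k}^s\rangle_J^{v/s}\le\int_JG_{n+k}^v\,d\lambda$ and sum over the cells $J$ contained in a given cell. In both cases we get the result with $\eta=\alpha-1/s$.

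In case (h), the numbers $m^{(k)}_J$ attached to $\beta^{(k)}$ satisfy
$$m^{(k)}_J\lesssim\kappa^{k(q-1)}\sum_{I\in\cD_k(J)}m_I .$$
Given an admissible $c$, put $\tilde c_J=\max_{I\in\cD_k(J)}c_I$. The set $\{\tilde c^*>t\}$ is covered by the $k$-th ancestors of disjoint cells contained in $\{c^*>t\}$, so $\|\tilde c\|_{1,\infty}\le C\kappa^{-k}$. Hence $c'=C^{-1}\kappa^k\tilde c$ is admissible, and $c'_J|J|\gtrsim c_I|I|$ for $I\in\cD_k(J)$. Lemma~\ref{entropy} gives $L(\beta^{(k)})^q\lesssim\kappa^{k(q-1)}L(\beta)^q$, and $q>1$. \cqfd

\subsection{A dual form of Theorem \ref{diag}, and case (d)}

Both $\pi_r(D_\beta)$ and $N(\beta)$ are equivalent to the supremum of their values on the finite truncations of $\beta$. For $L$, this follows from Lemma~\ref{entropy} and Fatou's lemma. So we assume from now on that $\beta$ has a finite support $\cF$, and all sequences are indexed by $\cF$. Put $b_I=\beta_I/|I|$, and
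$$Q(U)=\Big(\sum_I|b_I\,Ue_I|^q\Big)^{1/q}$$
for a linear map $U$ from sequences to functions on a measure space $\Omega$. Then
\begin{equation}\label{dualform}
\pi_r(D_\beta)\approx\sup\big\{\|Q(U)\|_{L^r(\Omega)}:\ \|U\colon t^{p'}_2\to L^r(\Omega)\|\le1\big\},
\end{equation}
where $\Omega$ is arbitrary. Indeed, such maps $U$ correspond to the $t^p_2$-valued functions $F(\omega)=(Ue_I(\omega)/|I|)_I$. We have $\sum_IF_I(\omega)y_I|I|=Uy(\omega)$ and $\|D_\beta F(\omega)\|_{\ell^q}=Q(U)(\omega)$, so Lemma~\ref{dual}(i) gives \eqref{dualform}.

Being a subspace of $L^p(\ell^2)$, the space $t^p_2$ has cotype $\max(p,2)$. So \eqref{maurey} applies to $D_\beta$.

Let $p>1$ and $v\le q$. A contraction $U\colon t^{p'}_2\to L^v$ satisfies $\|Ue_I\|_v\le|I|^{1/p'}$. Therefore
\begin{equation}\label{easy}
\pi_v(D_\beta)\lesssim\Big(\sum b_I^v|I|^{v/p'}\Big)^{1/v}=N_{v,v}(\beta).
\end{equation}
With $v=r$, this is the upper bound in case (d). For the lower bound, take $Uy=(|I|^{1/p'}y_I)_I\in\ell^r$. This map is bounded by Lemma~\ref{dual}(ii), since $r>p'$. The $Ue_I$ have disjoint supports, so $\|Q(U)\|_r=N_{r,r}(\beta)$. Case (d) is proved.

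Finally, for $p>1$, Khintchine's inequality shows that $Uy=\sum\eps_Iy_I\ind_I$ is bounded from $t^{p'}_2$ into $L^{p'}(\lambda\otimes\Prob)$. Hence
\begin{equation}\label{haar}
\pi_r(D_\beta)\gtrsim\|b\|_{p',q}\qquad\text{for }r\le p'<\infty .
\end{equation}
Note also that $N_{p',v}(\beta)=\|b\|_{p',v}$.

\section{The proof when $1\le p\le2$}

Here $2\le p'\le\infty$. We define $s$ by $\frac1s=\frac12-\frac1{p'}$, and we let $x_I=|I|^{-\frac1p-\frac1u}\beta_I$, so that $N(\beta)=\|x\|_{u,v}$.

\subsection{The case $q\le2$}

This is case (a). We have $\frac1u=\frac1q-\frac1s$ and $b_I|I|^{1/2}=x_I|I|^{1/q}$.

Let $c\ge0$ with $\|c\|_{s,\infty}\le1$. By Khintchine's inequality and Lemma~\ref{mult}, the map $Uy=\sum\eps_Ic_I|I|^{1/2}y_I$ is bounded from $t^{p'}_2$ into $L^r(\Prob)$. The function $Q(U)$ is the constant $\|xc\|_{q,q}$. Taking the supremum over $c$, Lemma~\ref{product} gives $\pi_r(D_\beta)\gtrsim\|x\|_{u,q}$.

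For the converse, \eqref{maurey} shows that it suffices to bound $\pi_2$. If $U$ is a contraction into $L^2$, Corollary~\ref{cot} gives $\|Ue_I\|_2=c_I|I|^{1/2}$ with $\|c\|_{s,\infty}\lesssim1$. As $q\le2$,
$$\|Q(U)\|_2\le\Big(\sum b_I^q\|Ue_I\|_2^q\Big)^{1/q}=\|xc\|_{q,q}\lesssim\|x\|_{u,q}.$$

\subsection{The case $q>2$, $r\le p'$}

This is case (b). By \eqref{maurey} we may assume $2\le r\le p'$, so that $v=\min(q,r)$. Let $\frac1t=\frac1v-\frac1{p'}$.

If $U$ is a contraction into $L^v$, Corollary~\ref{cot} gives $\|Ue_I\|_v=c_I|I|^{1/v}$ with $\|c\|_{t,\infty}\lesssim1$. As $v\le q$, we get $\|Q(U)\|_v\le\|bc\|_{v,v}\lesssim\|b\|_{p',v}$. Thus $\pi_r(D_\beta)\le\pi_v(D_\beta)\lesssim\|b\|_{p',v}$.

For the lower bound, there are three situations.

\begin{itemize}
\item If $r\le q$, then $v=r$. For $\|c\|_{t,\infty}\le1$, take $Uy=(c_I|I|^{1/r}y_I)_I\in\ell^r$, which is bounded by Lemma~\ref{mult}. Then $\|Q(U)\|_r=\|bc\|_{r,r}$, and Lemma~\ref{product} applies.

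\item If $q<r$ and $p>1$, use \eqref{haar}.

\item If $q<r$ and $p=1$, fix a cell $J$ and let $\lambda_J=\ind_J\lambda/|J|$. Take $Uy=\sum_{I\subset J}\eps_Iy_I\ind_I$ in $L^r(\lambda_J\otimes\Prob)$. For $g\ge0$ in the unit ball of $L^{(r/2)'}(\lambda_J)$, Lemma~\ref{product} and Doob's inequality on $J$ give
$$\int g\sum_{I\subset J}|y_I|^2\ind_I\,d\lambda_J\le\|y\|_{\infty,2}^2\int\sup_{I\subset J}\langle g\rangle_I\ind_I\,d\lambda_J\lesssim\|y\|_{\infty,2}^2 .$$
By duality and Khintchine's inequality, $U$ is bounded on $t^\infty_2$, uniformly in $J$. Moreover $\|Q(U)\|_r^q\ge\|Q(U)\|_q^q=|J|^{-1}\sum_{I\subset J}b_I^q|I|$. Take the supremum over $J$.
\end{itemize}

\subsection{The case $q>2$, $r>\max(p',q)$}

This is case (c). Now $\frac1u=\frac1q-\frac\theta s$. For $c\ge0$ we have the identity
\begin{equation}\label{ident}
b_I\,\big(|I|^{1/p'}\big)^{1-\theta}\big(c_I|I|^{1/2}\big)^\theta=x_Ic_I^\theta|I|^{1/q}.
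\end{equation}
Lemma~\ref{product}, with the exponent $s/\theta$, gives
\begin{equation}\label{supc}
\|x\|_{u,q}\approx\sup\{\|xc^\theta\|_{q,q}:\ c\ge0,\ \|c\|_{s,\infty}\le1\}.
\end{equation}

Let $U$ be a contraction into $L^r(\Omega,\nu)$ with $Q(U)\neq0$. We change the density. Put $h=Q(U)^r/\|Q(U)\|_r^r$, and $\tilde Uy=h^{-1/r}Uy$ on $\{h>0\}$. Then $\tilde U$ is a contraction into $L^r(h\nu)$. As $h\nu$ is a probability, it is also a contraction into $L^2(h\nu)$. Hence $\|\tilde Ue_I\|_r\le|I|^{1/p'}$ and, by Corollary~\ref{cot}, $\|\tilde Ue_I\|_2=c_I|I|^{1/2}$ with $\|c\|_{s,\infty}\lesssim1$. By H\"older's inequality and \eqref{ident},
$$\|Q(U)\|_r^q=\sum b_I^q\|\tilde Ue_I\|_q^q\le\sum b_I^q\big(\|\tilde Ue_I\|_r^{1-\theta}\|\tilde Ue_I\|_2^\theta\big)^q\le\|xc^\theta\|_{q,q}^q .$$
With \eqref{supc}, this is the upper bound.

Conversely, let $c>0$ with $\|c\|_{s,\infty}\le1$. Then $w_I=c_I|I|^{1/s}\le1$, so we can define $\eta_I\in(0,1]$ by $\eta_I^{1/2-1/r}=w_I$. Let the $X_I$ be independent symmetric variables such that $|X_I|$ equals $\eta_I^{-1/r}$ with probability $\eta_I$, and $0$ otherwise. Then
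$$\|X_I\|_r=1,\qquad\|X_I\|_2=w_I,\qquad\|X_I\|_q=w_I^\theta .$$
Put $Uy=\sum y_I|I|^{1/p'}X_I$. Rosenthal's inequality \cite{Ro} gives
$$\|Uy\|_r\lesssim\Big(\sum|y_I|^r|I|^{r/p'}\Big)^{1/r}+\|cy\|_{2,2}.$$
By Lemmas~\ref{dual}(ii) and~\ref{mult}, this is $\lesssim\|y\|_{p',2}$. Finally $\|Q(U)\|_r\ge\|Q(U)\|_q=\|xc^\theta\|_{q,q}$ by \eqref{ident}, and \eqref{supc} gives the lower bound. \cqfd

\section{The proof when $2<p<\infty$}

\subsection{The case $r\ge q$ or $q<p'$}

This is case (e). By \eqref{easy}, $\pi_q(D_\beta)\lesssim N_{q,q}(\beta)$. This bound passes to every $r\ge q$, and also to $r<q$ when $q<p'$, by \eqref{maurey}.

Conversely, since $p'<2$, Khintchine's inequality and Lemma~\ref{dual}(ii) show that $Uy=\sum\eps_I|I|^{1/p'}y_I$ is bounded into $L^r(\Prob)$. The function $Q(U)$ is the constant $N_{q,q}(\beta)$.

\subsection{The case $r\le p'<q$}

This is case (f). We begin with an estimate that also serves in case (h). Let $1<v\le\min(q,2)$, and let the $\gamma_I$ be independent standard symmetric $v$-stable variables (Gaussian if $v=2$). Then
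$$\Big(\E\Big|\sum t_I\gamma_I\Big|^t\Big)^{1/t}\approx\Big(\sum|t_I|^v\Big)^{1/v}\qquad\text{for }1\le t<v$$
and all scalars $t_I$. For a contraction $U$ into $L^1$, we get $\|Q(U)\|_1\lesssim\E\|U(b\gamma)\|_1$. Hence
\begin{equation}\label{stable}
\pi_r(D_\beta)\le\pi_1(D_\beta)\lesssim\E\|b\gamma\|_{p',2}.
\end{equation}

Take $v=\min(q,2)>p'$. By symmetry and Khintchine's inequality,
$$\E\|b\gamma\|_{p',2}^{p'}\approx\int\E\Big|\sum b_I\gamma_I\ind_I\Big|^{p'}d\lambda\approx\|b\|_{p',v}^{p'},$$
which gives the upper bound.

If $q\le2$, the lower bound is \eqref{haar}. If $q>2$, let
$$\sigma=\Big(\sum b_I^2\ind_I\Big)^{1/2},\qquad g_I=(b_I/\sigma)^{\frac2{p'}-1}\ind_I,\qquad Uy=(y_Ig_I)_I\in L^{p'}(\lambda;\ell^{p'}).$$
Since $\sum g_I^{2p'/(2-p')}\le1$, H\"older's inequality shows that $U$ is a contraction on $t^{p'}_2$. The $Ue_I$ have disjoint supports, so
$$\|Q(U)\|_{p'}^{p'}=\int\sum(b_Ig_I)^{p'}d\lambda=\int\sigma^{p'}d\lambda .$$
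Therefore $\pi_r(D_\beta)\ge\pi_{p'}(D_\beta)\gtrsim\|b\|_{p',2}$.

\subsection{The critical case $r<q=p'$}

This is case (h). Here $1<q<2$ and $m_I=b_I^q|I|$. By \eqref{maurey}, we may take $r=1$.

\medskip
{\it The upper bound.} Let $c>0$ be admissible and put $\eta_I=c_I|I|\le1$. By homogeneity, assume $\sum m_I(1+\log(1/\eta_I))=1$. By Lemma~\ref{entropy} and \eqref{stable} with $v=q$, it suffices to show that $\E\|b\gamma\|_{q,2}\lesssim1$.

A sequence of the form $y_I=Z_I|I|^{-1/q}$ satisfies three bounds:
\begin{equation}\label{three}
\|y\|_{q,2}\le\sum|Z_I|,\qquad\|y\|_{q,2}^q\le\sum|Z_I|^q,\qquad\|y\|_{q,2}^2\le\sum|Z_I|^2\eta_I^{1-2/q}.
\end{equation}
The first is the triangle inequality, and the second is $\|y\|_{q,2}\le\|y\|_{q,q}$. The third follows from H\"older's inequality and the pointwise estimate
$$\sum|y_I|^2\ind_I\le(c^*)^{2/q-1}\sum|y_I|^2c_I^{1-2/q}\ind_I .$$

For $y=b\gamma$ we have $Z_I=m_I^{1/q}\gamma_I$, so $\Prob(|Z_I|>t)\lesssim m_It^{-q}$ for all $t>0$. Integrating this tail, with $t_I=\eta_I^{1/q}$, we obtain
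\begin{align*}
\E\,|Z_I|\ind_{\{|Z_I|>1\}}&\lesssim m_I,\\
\E\,|Z_I|^q\ind_{\{t_I<|Z_I|\le1\}}&\lesssim m_I\big(1+\log(1/\eta_I)\big),\\
\E\,|Z_I|^2\ind_{\{|Z_I|\le t_I\}}&\lesssim m_I\,\eta_I^{2/q-1}.
\end{align*}
Split $Z$ into these three parts and apply to each the corresponding bound in \eqref{three}. Each part contributes $\lesssim1$.

\medskip
{\it The lower bound.} We use two classical estimates for independent copies $Y_1,Y_2,\dots$ of a variable $Y\ge0$:
\begin{gather}
\E\Big(\sum_jj^{-2/q}Y_j^2\Big)^{1/2}\lesssim\|Y\|_q,\label{iid1}\\
\E\sup_j\frac{Y_j}j\gtrsim1+\E\,Y\log^+Y\qquad\text{if }\E Y=1.\label{iid2}
\end{gather}
To prove \eqref{iid1}, assume $\|Y\|_q=1$. The left side is at most
$$\sum_jj^{-1/q}\,\E\,Y\ind_{\{Y^q>j\}}+\Big(\sum_jj^{-2/q}\,\E\,Y^2\ind_{\{Y^q\le j\}}\Big)^{1/2}\lesssim\E Y^q+(\E Y^q)^{1/2}.$$
To prove \eqref{iid2}, let $t\ge1$ and $\Sigma=\sum_j\Prob(Y>jt)$. Then $\frac1{2t}\E\,Y\ind_{\{Y>t\}}\le\Sigma\le1$, and
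$$\Prob\Big(\sup_jY_j/j>t\Big)\ge1-e^{-\Sigma}\ge\Sigma/2 .$$
Integrate over $t\ge1$, and note that $\E\sup_jY_j/j\ge\E Y_1=1$.

Now let $w=B/A$. Take independent points $\xi_1,\xi_2,\dots$ of $\Sp$ with law $w\lambda$, and signs $\eps_{I,j}$ independent of each other and of the points. Define the LePage type series
$$Uy=\sum_{j\ge1}\big(j\,w(\xi_j)\big)^{-1/q}\sum_I\eps_{I,j}\,y_I\ind_I(\xi_j).$$
It converges in $L^2$, because $w$ takes finitely many values and $q<2$. Integrate first in the signs, and apply \eqref{iid1} to $Y_j=w(\xi_j)^{-1/q}(\sum_I|y_I|^2\ind_I(\xi_j))^{1/2}$. This gives $\E|Uy|\lesssim\|y\|_{q,2}$.

Next, $\E_\eps|Ue_I|\ge\sup_j(j\,w(\xi_j))^{-1/q}\ind_I(\xi_j)$. By convexity of the $\ell^q$-norm,
$$\E\,Q(U)\ge\E\,\Theta^{1/q},\qquad\text{where}\quad\Theta=\sum_Ib_I^q\,\sup_j\frac{\ind_I(\xi_j)}{j\,w(\xi_j)} .$$
The variable $\ind_I(\xi_1)/(|I|w(\xi_1))$ has mean $1$, so \eqref{iid2} gives
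$$\E\,\Theta\gtrsim\sum_Im_I\Big(1+\Big\langle\log^+\frac1{|I|w}\Big\rangle_I\Big)=L(\beta)^q .$$

It remains to compare $\E\,\Theta^{1/q}$ with $(\E\,\Theta)^{1/q}$. The choice of $w$ ensures that
$$\sum_Ib_I^q\,\frac{\ind_I(\xi_j)}{w(\xi_j)}=A\qquad\text{almost surely, for every }j .$$
Consequently $\Theta\ge A$, and changing the single point $\xi_j$ changes $\Theta$ by at most $A/j$. The martingale differences of $\Theta$ are thus bounded by $A/j$, so its variance is at most $2A^2$. Hence $\E\,\Theta^2\le3(\E\,\Theta)^2$, and H\"older's inequality gives $\E\,\Theta^{1/q}\gtrsim(\E\,\Theta)^{1/q}\gtrsim L(\beta)$. By \eqref{dualform}, $\pi_1(D_\beta)\gtrsim L(\beta)$.

This completes the proof of Theorem~\ref{diag}, hence of Theorem~\ref{ball} and of Theorem~\ref{main} for finite $p$. \cqfd

\section{The case $p=\infty$}

We return to the disk. For $f_1,\dots,f_n\in H^\infty$, the supremum of $\sum|x^*(f_j)|^r$ over the dual unit ball equals $\sup_\D\sum|f_j|^r$. If $r\ge q$, it follows that
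$$\mu(\D)^{1/q}=\|J_\mu\|\le\pi_r(J_\mu)\le\pi_q(J_\mu)\le\mu(\D)^{1/q}.$$
As $N_{q,q}(\beta)=\mu(\D)^{1/q}$, this is case (e).

Let now $r<q$ and $x_I=|I|^{-1/r}\beta_I$. We must show that $\pi_r(J_\mu)\approx\|x^*\|_r$, where $x^*=\sup_Ix_I\ind_I$. The nontangential maximal theorem gives
\begin{equation}\label{max}
\big\|\big(\sup\nolimits_{R_I}|F|\big)_I\big\|_{r,\infty}\lesssim\|F\|_{H^r}.
\end{equation}

Assume $x^*\in L^r$. Let $h$ be the Herglotz integral of $\sqrt{x^*}\in L^{2r}$, and let $g=h^2$. By the theorem of M.~Riesz, $\|g\|_{H^r}\lesssim\|x^*\|_r$. On $R_I$ we have $\operatorname{Re}h\gtrsim\sqrt{x_I}$, so $|g|\gtrsim x_I$ there. By Lemma~\ref{dual}(ii) and \eqref{max}, for $f\in H^\infty$,
$$\|f\|_{L^q(\mu)}\lesssim\Big(\sum_I|I|^{q/r}\sup_{R_I}|fg|^q\Big)^{1/q}\lesssim\|fg\|_{H^r}.$$
Summing the $r$-th powers over a finite family gives $\pi_r(J_\mu)\lesssim\|g\|_{H^r}\lesssim\|x^*\|_r$.

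Conversely, assume $\pi=\pi_r(J_\mu)<\infty$. Pietsch's theorem \cite[Th.~2.12]{DJT} provides a probability $\sigma$ on $\T$ such that $\|f\|_{L^q(\mu)}\le\pi\|f\|_{L^r(\sigma)}$ for all $f$ in the disk algebra. Let $w$ be the density of the absolutely continuous part of $\sigma$.

We first remove the singular part. Let $K\subset\T$ be compact with $\lambda(K)=0$. By Fatou's theorem on peak sets, there is $\chi$ in the disk algebra with $\chi=1$ on $K$ and $|\chi|<1$ on $\overline\D\setminus K$. Applying the inequality to $f(1-\chi^n)$ and letting $n\to\infty$, we may replace $\sigma$ by its restriction to $\T\setminus K$. By inner regularity,
$$\|f\|_{L^q(\mu)}\le\pi\|f\|_{L^r(w\lambda)} .$$
This extends to $f\in H^\infty$ by dilation and dominated convergence.

Let $g$ be the outer function with $|g|^r=1+w$ on $\T$. Then $1/g\in H^\infty$ and $\|g\|_{H^r}^r\le2$. Take $f=\phi_I/g$, where $\phi_I(z)=|I|^2(1-\overline{z_I}z)^{-2}$ as in Section~4. Since $\|\phi_I\|_r^r\lesssim|I|$ and $|\phi_I|\approx1$ on $R_I$, we obtain $x_I\lesssim\pi\sup_{R_I}|g|$. By \eqref{max}, $\|x^*\|_r\lesssim\pi$. This proves case (g), and Theorem~\ref{main}. \cqfd

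\section{Applications, examples and remarks}

\begin{corol}
Let $\varphi\colon\D\to\D$ be analytic, $1\le p,q,r<\infty$ and $0\ne\psi\in H^q$. The operator $f\mapsto\psi\cdot(f\circ\varphi)$ is $r$-summing from $H^p$ to $H^q$ if and only if $|\varphi|<1$ a.e.\ on $\T$ and the quantity of Theorem~\ref{main} is finite for the measure $\mu(E)=\int_{\{\varphi\in E\}}|\psi|^q\,d\lambda$.
\end{corol}

\pf The sequence $(z^n)$ is weakly null in $H^p$, and summing operators are completely continuous. So $\|\psi\varphi^n\|_q\to0$ is necessary, which means that $|\varphi|<1$ a.e. Under this condition $\|\psi\cdot(f\circ\varphi)\|_q=\|f\|_{L^q(\mu)}$ for polynomials $f$, and these are dense in $H^p$. \cqfd

The next statement is the missing case of the problem in \cite{LR}. It shows that their formula for $1<p\le2$ remains true at $p=1$.

\begin{corol}
For every $r\ge1$,
$$\pi_r\big(J_\mu\colon H^1\to L^1(\mu)\big)\approx\bigg[\int_\T\Big(\int_\D\frac{d\mu(z)}{|1-\bar\xi z|^{3/2}}\Big)^2d\lambda(\xi)\bigg]^{1/2}.$$
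In particular, $f\mapsto f\circ\varphi$ is absolutely summing on $H^1$ if and only if the function $\xi\mapsto\int_\T|1-\bar\xi\varphi|^{-3/2}d\lambda$ belongs to $L^2(\T)$.
\end{corol}

\pf By case (a), $\pi_r(J_\mu)\approx\|\Phi\|_2$, where $\Phi=\sum\mu(R_I)|I|^{-3/2}\ind_I$. Let $\Psi(\xi)$ be the inner integral in the statement. Clearly $\Phi\lesssim\Psi$. For $g\ge0$ and $z\in R_I$,
$$\int_\T\frac{g(\xi)}{|1-\bar\xi z|^{3/2}}\,d\lambda(\xi)\lesssim|I|^{-1/2}\inf_IMg,$$
where $M$ is the Hardy--Littlewood maximal operator. Hence $\int\Psi g\lesssim\int\Phi\,Mg$, and $\|\Psi\|_2\lesssim\|\Phi\|_2$. For the last assertion, note that the function considered is not even integrable when $|\varphi|=1$ on a set of positive measure. \cqfd

We end with some remarks.

\medskip
i) By case (a), $J_\mu\colon H^1\to L^2(\mu)$ is $r$-summing if and only if $d\mu/(1-|z|)$ is a Carleson measure.

\medskip
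ii) Let $\mu$ be rotation invariant, with $\beta_I=t_n$ for $|I|=2^{-n}$. Then
$$N_{u,v}(\beta)=\big\|\big(2^{n(\frac1p+\frac1u)}t_n\big)_n\big\|_{\ell^v}.$$
So neither exponent in the table can be changed. For $p=1$ and $q>2$, the classes of $r$-summing embeddings with $2\le r\le q$ are pairwise distinct. On the Bergman space $A^1$, in contrast, the class does not depend on $r$ \cite{FHWZ}.

\medskip
iii) For the same measures, $B$ is constant in case (h), and $L(\beta)^q\approx\sum_n(n+1)2^{nq}t_n^q$. Thus, if $2<p<\infty$, $q=p'$ and $t_n=2^{-n}(n+1)^{-2/q}$, the embedding is $q$-summing but is not $r$-summing for any $r<q$.

\medskip
iv) Case (g) is false in the ball when $d\ge2$. Let $r<q$, and let $\mu$ be the measure with density $(1-|z|)^{q/r-2}$ with respect to the area on the slice $\D\times\{0\}$. In the disk, $x_I\approx1$ for this measure. So $J_\mu$ is $r$-summing on $H^\infty(\D)$, hence on $H^\infty(\B)$ by restriction to the slice.

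In the ball, $O(\delta^{-n})$ boxes of generation $n$ meet the slice. Each has mass $\lesssim\delta^{nq/r}$, and their total mass is $\approx\delta^{-n}\delta^{nq/r}$. So $\gtrsim\delta^{-n}$ of them satisfy $\beta_I^r\gtrsim\delta^n$. It follows that $(x^*)^r\gtrsim\delta^{-n(d-1)}$ on a set of measure $\gtrsim\delta^{n(d-1)}$, for every $n$, and therefore $x^*\notin L^r$. We do not know the right condition for $H^\infty(\B)$ when $d\ge2$ and $r<q$.

\end{document}
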